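# Accuracy-independent circuits and the optimal length–shot trade-off for Hamiltonian simulation-based quantum-selected configuration interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

Hamiltonian simulation-based quantum-selected configuration interaction (HSB-QSCI) builds its variational space from measurements of time-evolved states. Existing guarantees for its Trotter and qDRIFT implementations need circuits whose length grows as a power of the inverse accuracy. Here we determine how long the circuits have to be. Let $\kappa$ be the 1-norm of the Hamiltonian coefficients divided by the energy gap. We give ancilla-free random circuits with $\pi^2\kappa^2+1/4$ Pauli rotations on average that return every determinant with at least $e^{-1}$ times its exact ground-state weight, times the initial squared overlap. The energy therefore converges to the full-CI value without any growth of the circuits. Our main result concerns circuits with at most $N$ rotations. For $\ell\ge\max(3,\ln\kappa)$ and $N\ge12\ell\sqrt\kappa$, the optimal worst-case number of shots that collects all determinants down to amplitude $e^{-\ell}$ is $\exp\Theta[\ell+(\kappa^2\ell^4/N)^{1/3}]$. The lower bound covers every compiler that accesses the signs of the Hamiltonian terms only through the gates of the circuit. We also remove the bias of Trotter circuits built from truncated Hamiltonians. All results are analytical.

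## I. Introduction

Quantum phase estimation gives full configuration interaction (full-CI) energies but needs deep circuits [1]. The variational quantum eigensolver uses shallow circuits but needs a difficult optimization [2]. Quantum-selected configuration interaction (QSCI) leaves only the choice of Slater determinants to the quantum computer and performs the diagonalization classically [3,4].

Sugisaki and coworkers proposed HSB-QSCI, in which the determinants are drawn from real-time evolved states [5]. The same idea was found independently in Refs. [6,7]. They observed that coarse Trotter steps and truncated Hamiltonians were adequate for the molecules studied, and they demonstrated the method with up to 36 qubits. They did not prove convergence.

Yu and coworkers proved convergence for sparse ground states [7], and Rajakumar and coworkers recently removed the need for a lower bound on the individual weights [8]. Guarantees for compiled circuits are much more demanding. Suppose that a determinant of weight $\beta$ is sought from $d$ evolution times up to $T$, with initial squared overlap $c_0^2$.

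The analysis of Ref. [7] needs a Trotter error below about $c_0^2\beta/d^2$. Compilation by qDRIFT [9] has also been applied to QSCI [10,11]. The resulting SqDRIFT bound [11] is nontrivial only for $N\gtrsim n_qd^2\lambda^2T^2/(c_0^2\beta)$ rotations, where $n_q$ is the number of qubits and $\lambda$ is the coefficient 1-norm. For the related problem of linear systems, Park and coworkers reduced the dependence to $\beta^{-1/2}$ [12]. For time evolution itself, a power-law dependence on the error is unavoidable when the Hamiltonian has many small terms [13].

In this work, we show that selecting determinants is an easier task than simulating time evolution, and we find its optimal cost.

1. The mean circuit length can be independent of the accuracy, the overlap and the number of determinants. Its order $\kappa^2$ is optimal (Theorem 1).
2. Under a strict limit on the length, the logarithm of the optimal number of shots follows a cube-root law, with matching upper and lower bounds (Theorem 2).
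3. A Trotter circuit for a truncated Hamiltonian becomes unbiased once random corrections are inserted (Theorem 3).

Note that our upper bounds use known tools. A mixture of unitaries dominates their linear combination [14,15], and Ref. [12] used this fact to obtain exact domination for linear systems under ideal evolution. Random Pauli rotations can have a mean exactly proportional to $e^{-iHt}$ [16,17], and we use the Poisson construction of Granet and Dreyer [16]. Random evolution times can dephase an eigenstate exactly [18]. The upper bound of Theorem 1 is a short combination of these three facts. The upper bound of Theorem 2 adds the Kaiser window [19], centered below the ground-state energy as has been done for Gaussian filters [20]. Theorem 3 uses Trotter error compensation [21] and composite compilation [22]. To our knowledge, the resulting QSCI guarantees, the cube-root law and the lower bounds are new.

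## II. Theory

We write the qubit Hamiltonian, without its constant term, as

$$H=\sum_j w_jP_j,\qquad \lambda=\sum_j|w_j|,\qquad s_j=\operatorname{sgn}w_j, \tag{1}$$

where the $P_j$ are distinct Pauli strings. The initial wave function is expanded as

$$|\Phi_0\rangle=\sum_l c_l|\Psi_l\rangle,\qquad c_l>0, \tag{2}$$

where the $|\Psi_l\rangle$ are normalized eigenfunctions with distinct energies $E_0<E_1<\cdots$.

We assume that a bound $0<\Delta\le E_1-E_0$ is known, and we fix $\kappa\ge\max(1,\lambda/\Delta)$. Only levels present in Eq. (2) matter, so a nearby state of another symmetry does not reduce $\Delta$. For a determinant $x$, we write $\psi_x=\langle x|\Psi_0\rangle$ and denote by $p(x)$ its probability in one shot.

**Lemma 1** [14]. *Let a random unitary $V$ be applied to $|\Phi_0\rangle$ before measurement. For any random complex number $\zeta$ with $|\zeta|\le1$, possibly correlated with $V$,*

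$$p(x)\ge\big|\langle x|\,\mathbb E[\zeta V]\,|\Phi_0\rangle\big|^2. \tag{3}$$

*Proof.* By definition $p(x)=\mathbb E|\langle x|V|\Phi_0\rangle|^2$. Apply the Cauchy–Schwarz inequality. ∎

The number $\zeta$ appears only in the analysis, so it may depend on the unknown $E_0$.

For a time $t$ and a parameter $a>0$, we define a random circuit $V(t,a)$. Set

$$\nu=\frac{\lambda^2t^2}{2a}+\frac a2,\qquad \cot\frac\theta2=\frac{\lambda t}{a}. \tag{4}$$

Draw $n$ from the Poisson distribution with mean $\nu$. Then apply $n$ rotations $e^{-i\theta s_jP_j}$, choosing each $j$ independently with probability $|w_j|/\lambda$.

**Lemma 2** [16]. *$\mathbb E\,V(t,a)=e^{-a}e^{-iHt}$.*

*Proof.* One rotation has mean $\cos\theta-i\sin\theta\,H/\lambda$. Averaging its $n$th power gives $\exp[\nu(\cos\theta-1)-i\nu\sin\theta\,H/\lambda]$. Equation (4) implies $\nu(1-\cos\theta)=a$ and $\nu\sin\theta=\lambda t$. ∎

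The output state of these circuits need not be close to the time-evolved state. Lemmas 1 and 2 show that this costs only the factor $e^{-2a}$ in sampling probability, even for the rarest determinants.

For statements about energies, we assume that $|\Psi_0\rangle$ is a lowest state in a fixed sector of determinants, such as that of given $n_\alpha$ and $n_\beta$. Let $W$ be the spectral width in this sector. Outcomes outside the sector are discarded but count as shots.

Let $\mathcal S$ contain the remaining outcomes and one determinant of $|\Phi_0\rangle$. The QSCI energy satisfies

$$0\le E_{\mathcal S}-E_0\le W\delta,\qquad \delta=\sum_{x\notin\mathcal S}|\psi_x|^2. \tag{5}$$

Indeed, for $\delta<1$ the normalized restriction of $|\Psi_0\rangle$ to $\mathcal S$ has weight $\delta$ orthogonal to $|\Psi_0\rangle$, and the case $\delta=1$ is trivial. Adding determinants by symmetry completion preserves Eq. (5). We write $\tau_L$ for the weight outside the $L$ largest determinants of $|\Psi_0\rangle$.

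## III. Computational conditions

In the upper bounds, each shot uses a freshly drawn circuit and ideal gates. We count Pauli rotations and exclude the preparation of $|\Phi_0\rangle$. No ancilla qubits or controlled evolutions are used.

A lower bound needs an access model, because an unrestricted compiler could diagonalize $H$ classically. Our sampler knows all $P_j$ and $|w_j|$, as well as $|\Phi_0\rangle$ and $\Delta$. We call it **$N$-limited** if, for each shot, it looks up at most $N$ of the signs $s_j$ and uses no sign information from other shots. The look-ups may be random and adaptive, and any further classical or quantum computation is allowed.

This class contains Trotter, qDRIFT and composite circuits with at most $N$ term exponentials. It also allows ancillas, controls, intermediate measurements and arbitrary gates that do not depend on the signs.

We call a determinant **$\ell$-important** if

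$$c_0|\psi_x|\ge2e^{-\ell}. \tag{6}$$

Let $M^*(N,\kappa,\ell)$ be the least number of shots with which some $N$-limited sampler collects all $\ell$-important determinants. It must succeed with probability at least $2/3$ on every instance with $\lambda\le\kappa\Delta$.

## IV. Results and Discussion

Subsection A treats the mean circuit length. Subsections B and C give the upper and lower bounds under a strict limit on the length. Subsection D treats Trotter circuits with truncated Hamiltonians.

### A. Exact convergence at a fixed mean circuit length

We draw the evolution time from the Bohman density

$$\mu(t)=\frac{4\pi\Delta\cos^2(\Delta t/2)}{(\pi^2-\Delta^2t^2)^2}. \tag{7}$$

**Theorem 1.** *Draw $t$ from $\mu$ and run $V(t,1/2)$. The mean number of rotations is at most $\pi^2\kappa^2+1/4$, and every determinant satisfies*

$$p(x)\ge e^{-1}c_0^2|\psi_x|^2. \tag{8}$$

*After $M$ shots, for every $L$,*

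$$\mathbb E[E_{\mathcal S}-E_0]\le W\Big(\tau_L+\frac{L}{c_0^2M}\Big). \tag{9}$$

*Conversely, fix $\Gamma>0$. A sampler with $p(x)\ge\Gamma c_0^2|\psi_x|^2$ on all instances must look up $\Omega(\kappa^2)$ signs per shot on average, on some instance.*

*Proof.* Let $\varphi(\omega)=\sqrt{2/\Delta}\cos(\pi\omega/\Delta)$ for $|\omega|\le\Delta/2$, and zero elsewhere. Direct integration gives $\mu(t)=\frac1{2\pi}|\int\varphi(\omega)e^{i\omega t}d\omega|^2$. Parseval's identity then gives

$$\int\mu\,dt=1,\qquad \int t^2\mu\,dt=\int|\varphi'|^2d\omega=\frac{\pi^2}{\Delta^2}.$$

The gate count follows from $\nu=\lambda^2t^2+1/4$.

The transform $\hat\mu(\omega)=\int\mu(t)e^{-i\omega t}dt$ is the autocorrelation of $\varphi$, so it vanishes for $|\omega|\ge\Delta$. With $\zeta=e^{iE_0t}$, Lemma 2 gives

$$\mathbb E[\zeta V]|\Phi_0\rangle=e^{-1/2}\hat\mu(H-E_0)|\Phi_0\rangle=e^{-1/2}c_0|\Psi_0\rangle.$$

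Lemma 1 now proves Eq. (8).

A determinant of weight $y$ contributes at most $y\exp(-Mc_0^2y/e)\le1/(c_0^2M)$ to $\mathbb E\,\delta$. We use this bound for the $L$ largest determinants and bound the rest by $\tau_L$. Equation (5) gives Eq. (9). The converse is proved in Subsection C. ∎

Thus, for every determinant, $e/c_0^2$ shots of these circuits yield at least as many expected occurrences as one shot of the exact ground state. Higher accuracy requires only more shots. Taking $\zeta=e^{iE_lt}$ shows that the same samples obey the analogue of Eq. (8) for every excited level separated from the others by $\Delta$.

### B. The optimal number of shots for circuits of limited length

Theorem 1 occasionally uses very long circuits, whereas a device has a maximum length. The following is our main result.

**Theorem 2.** *Let $\kappa\ge1$, $\ell\ge\max(3,\ln\kappa)$ and $N\ge12\ell\sqrt\kappa$, and put*

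$$\xi=\Big(\frac{\kappa^2\ell^4}{N}\Big)^{1/3}.$$

*Then*

$$\max\Big\{\frac\ell2,\frac{\xi}{14400}\Big\}\le\ln M^*(N,\kappa,\ell)\le5\ell+13\xi. \tag{10}$$

*The upper bound is attained by ancilla-free circuits of at most $N$ Pauli rotations and does not need $\ell\ge\ln\kappa$.*

The construction shortens the evolution time by a factor $r$ and balances two losses. One comes from the weaker energy filter, and the other from the factor $e^{-a}$ in Lemma 2.

*Proof of the upper bound.* Set

$$b=2\ell,\quad r=\max\Big\{1,\Big(\frac{16\kappa^2b}{N}\Big)^{1/3}\Big\},\quad T=\frac{b}{r\Delta},\quad R=\frac{(r^2+1)\Delta}{2},\quad a=\frac{8\kappa^2b^2}{r^2N}.$$

Draw $t\in[-T,T]$ from the Kaiser density

$$\mu_K(t)=\frac{R\,I_0\big(R\sqrt{T^2-t^2}\big)}{2\sinh RT},$$

where $I_0$ is the modified Bessel function. Generate $V(t,a)$. If it has $n>N$ rotations, run the empty circuit instead.

*The length limit is rarely exceeded.* The definition of $r$ gives $a\le br/2$.

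We also have $br\le N/4$. For $r=1$ this follows from $N\ge6b$. For $r>1$, the assumption $N\ge6b\sqrt\kappa$ gives $(br)^3=16\kappa^2b^4/N\le N^3/81$.

Hence $\nu\le N/16+a/2\le N/8$ for all $|t|\le T$. Markov's inequality for $e^n$ gives

$$\Pr(n>N)\le e^{-N+(e-1)N/8}\le e^{-3N/4}\le e^{-3br}. \tag{11}$$

*The filter.* With $f(y)=\sinh y/y$, the Kaiser transform is [19]

$$\hat\mu_K(u)=\frac{f\big(T\sqrt{R^2-u^2}\big)}{f(RT)}. \tag{12}$$

To check this, average $e^{\mathbf k\cdot\mathbf n}$ over the unit sphere with $\mathbf k=T(R,0,-iu)$. The result is $f(\sqrt{\mathbf k\cdot\mathbf k})$, and the azimuthal integral produces $I_0$.

We center the filter at $E_c=E_0+\Delta-R$. For the ground state, $u=E_0-E_c=R-\Delta$, so the numerator of Eq. (12) equals $f(b)$. For every excited state, $u\ge R$, so the numerator has modulus at most one.

Define $G=e^{-a}f(b)/f(RT)$. The function $e^{-y}f(y)$ is decreasing, and

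$$0\le RT-b=\frac{b(r-1)^2}{2r}\le\frac{b(r-1)}{2}.$$

Therefore

$$G\ge e^{-a-b(r-1)/2}\ge e^{-br}. \tag{13}$$

*The sampling probability.* Take $\zeta=e^{iE_ct}$ when $n\le N$ and $\zeta=0$ otherwise, and put $|v\rangle=\mathbb E[\zeta V]|\Phi_0\rangle$. Without the length limit, this vector would be $e^{-a}\hat\mu_K(H-E_c)|\Phi_0\rangle$. The limit changes it by at most $\Pr(n>N)$ in norm. Equations (11)–(13) give

$$\big\|G^{-1}|v\rangle-c_0|\Psi_0\rangle\big\|\le\frac{2\ell}{\sinh2\ell}+e^{-4\ell}\le e^{-\ell},$$

where the last step uses $\ell\ge3$. By Lemma 1,

$$p(x)\ge G^2\big[\max\{0,\,c_0|\psi_x|-e^{-\ell}\}\big]^2. \tag{14}$$

Substituting the parameters into Eq. (13) gives

$$\ln\frac1{G^2}\le\begin{cases}64\kappa^2\ell^2/N\le2\ell, & N\ge32\kappa^2\ell,\\[2pt] 2br\le13\xi, & N<32\kappa^2\ell.\end{cases} \tag{15}$$

*The number of shots.* There are at most $e^{2\ell}/4$ important determinants, and each has $p(x)\ge G^2e^{-2\ell}$. By a union bound, $M=\lceil2\ell e^{2\ell}/G^2\rceil$ shots miss one of them with probability at most $1/4$. Equation (15) gives $\ln M\le5\ell+13\xi$. ∎

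Once all $\ell$-important determinants are collected, Eq. (5) gives

$$E_{\mathcal S}-E_0\le W\big(\tau_L+4Le^{-2\ell}/c_0^2\big).$$

An error $W\tau_L+\eta$ thus corresponds to $\ell=\frac12\ln[4WL/(c_0^2\eta)]$. It is reached with polynomially many shots by circuits of length $O(\kappa^2\ell)$, which is logarithmic in $L/(c_0^2\eta)$.

Theorem 2 shows that this length is also necessary: within its range, $M^*=e^{O(\ell)}$ holds exactly when $N=\Omega(\kappa^2\ell)$. Below this length, shortening the circuits eightfold only doubles $\xi$.

### C. Lower bounds

The hard instances hide an $m$-bit string at the far end of the ground-state wave function. The following lemma is proved in the Supporting Information.

**Lemma 3.** *Let $m\ge1$ and $N\ge0$ be integers, $A\ge1$ and $\kappa\ge24A$. There is a random instance with $\lambda\le\kappa\Delta$, in which only the signs $s_j$ are random and $|\Phi_0\rangle$ is a single determinant. It has an associated determinant $x^*$ with the following properties.*

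*(i) The ground state is nondegenerate, the gap of the whole spectrum is at least $\Delta$, and*

$$c_0|\psi_{x^*}|\ge\frac{e^{-\pi(m+1)/\sqrt A}}{1+\sqrt A}.$$

*(ii) If $N\le m\kappa^2/(6912A^2)$, any shot of an $N$-limited sampler returns $x^*$ with probability at most $2e^{-m/6}$, averaged over the instance.*

*(iii) A product of fewer than $m$ rotations generated by terms of $H$ has zero amplitude from $|\Phi_0\rangle$ to $x^*$.*

*Proof of the lower bound in Theorem 2.* First take $H=-\Delta(|+\rangle\langle+|)^{\otimes n_q}$ and $|\Phi_0\rangle=|0\cdots0\rangle$, with $n_q=\lfloor\log_2(e^\ell/2)\rfloor$. Here $\lambda\le\Delta$, and all $2^{n_q}\ge e^\ell/4$ determinants are important. Hence $\ln M^*\ge\ell-\ln4\ge\ell/2$. This proves the claim when $\xi\le1200\ell$.

For $\xi>1200\ell$, choose

$$m=\lfloor\xi/600\rfloor,\qquad \sqrt A=2\pi(m+1)/\ell.$$

Then $m\ge\xi/1200$ and $1\le\sqrt A\le4\pi m/\ell$.

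The assumption on $N$ gives $\xi\le\ell\sqrt\kappa$, so $24A\le24(4\pi/600)^2\kappa<\kappa$. Moreover,

$$6912A^2N\le6912(4\pi)^4(m/\xi)^3\,m\kappa^2\le m\kappa^2,$$

because $6912(4\pi)^4<600^3$. Thus all parts of Lemma 3 apply.

Since $1+\sqrt A\le\sqrt{\kappa/6}$ and $\kappa\le e^\ell$, part (i) gives $c_0|\psi_{x^*}|\ge\sqrt6\,e^{-\ell}$. So $x^*$ is important. Part (ii) and a union bound over the shots give $2M^*e^{-m/6}\ge2/3$, that is, $\ln M^*+\ln3\ge m/6$.

Finally, $\ln M^*\ge\ell/2>\ln3$. We conclude that $\ln M^*\ge m/12\ge\xi/14400$. ∎

*Proof of the converse in Theorem 1.* Take $A=(m+1)^2$. Part (i) forces

$$p(x^*)\ge p_*=\Gamma e^{-2\pi}/(m+2)^2.$$

Fix $m$, depending only on $\Gamma$, such that $2e^{-m/6}\le p_*/2$. For $\kappa\ge24A$, set $N=\lfloor m\kappa^2/(6912A^2)\rfloor$.

Suppose that the sampler uses at most $\bar N$ look-ups on average, and stop it whenever it would exceed $N$. Part (ii) and Markov's inequality give $p_*\le p_*/2+\bar N/(N+1)$. Hence $\bar N\ge p_*(N+1)/2=\Omega(\kappa^2)$. ∎

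These bounds also apply to the energy. In the hard instances, a subspace that omits an important determinant $x$ has an energy error of at least $\Delta|\psi_x|^2\ge4\Delta e^{-2\ell}$.

The condition $N\ge12\ell\sqrt\kappa$ is necessary up to a constant for circuits made only of term rotations. For $\kappa\ge10^3$, choose $m+1=\lfloor\ell\sqrt\kappa/31\rfloor$ and $\sqrt A=2\pi(m+1)/\ell$. Then $1\le A\le\kappa/24$, and $x^*$ is important as above. By part (iii), circuits with fewer than $m$ rotations never find it.

### D. Trotter circuits with truncated Hamiltonians

When a few terms dominate, it is better to treat them deterministically. Split $H=H_{\rm in}+H_{\rm out}$, where $H_{\rm in}$ has $K$ terms and $H_{\rm out}$ has coefficient 1-norm $\lambda_{\rm out}$. For example, $H_{\rm out}$ may consist of the nonlocal terms discarded in Ref. [5].

**Theorem 3.** *For every even $q\ge2$, there are ancilla-free random circuits with $p(x)\ge e^{-2}c_0^2|\psi_x|^2$ for all $x$. Their mean number of rotations is at most*

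$$C_q\big(K\kappa^{1+1/q}+\lambda_{\rm out}^2/\Delta^2+1\big),$$

*where $C_q$ depends only on $q$.*

*Proof.* Let $S(\tau)$ be Suzuki's formula of order $q$ [23] for the $K$ retained terms and the single summand $H_{\rm out}$. Each summand appears in at most $\Upsilon=2\cdot5^{q/2-1}$ exponentials, for times of modulus at most $|\tau|$. The formula satisfies $S(\tau)=e^{-iH\tau}+O(\tau^{q+1})$.

Expand $\mathcal E(\tau)=e^{-iH\tau}S(\tau)^\dagger$ into products of Pauli strings, using the Taylor series of each exponential. The products of order $k$ have total absolute weight $y^k/k!$, for some $y\le(\Upsilon+1)\lambda|\tau|$. Orders $1,\dots,q$ cancel. The remaining weight is

$$Z=1+\sum_{k>q}\frac{y^k}{k!}\le1+y^{q+1}\qquad(y\le1).$$

Choose an order $k\in\{0,q+1,q+2,\dots\}$ with probability $y^k/(k!Z)$, and then choose its $k$ factors in proportion to their weights. This gives a random Pauli string $Q$ and a phase $\phi$ with $\mathbb E[\phi Q]=\mathcal E(\tau)/Z$.

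Draw $t$ from Eq. (7), and put $Y=(\Upsilon+1)\lambda|t|$. Use $n_T=\max\{1,\lceil(2Y^{q+1})^{1/q}\rceil\}$ steps of length $\tau=t/n_T$. Then $y\le1$ and $Z^{n_T}\le e^{1/2}$.

Follow each step by an independent $Q$. Replace each exponential of $H_{\rm out}$ by an independent circuit from Lemma 2 for $H_{\rm out}$, with $a=1/(2\Upsilon n_T)$. These circuits contain at most $\Upsilon^2\lambda_{\rm out}^2t^2+1/4$ rotations in total on average, and they attenuate the mean by a factor of at least $e^{-1/2}$.

For fixed $t$, the mean of the whole circuit, weighted by the phases $\phi$, is therefore $\alpha_te^{-iHt}$ with $\alpha_t\ge e^{-1}$. Apply Lemma 1 with $\zeta$ equal to the product of these phases times $e^{iE_0t}/(e\alpha_t)$. As in Theorem 1, this gives $p(x)\ge e^{-2}c_0^2|\psi_x|^2$.

The retained terms need at most $\Upsilon Kn_T$ rotations. The strings $Q$ need only single-qubit Pauli gates. The stated count follows from $\mathbb E\,t^2=\pi^2/\Delta^2$ and $\mathbb E|t|^{1+1/q}\le(\pi/\Delta)^{1+1/q}$. ∎

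Equation (9) then holds with $M$ replaced by $M/e$ on the right-hand side. The choice of truncation affects the gate count but leaves no bias in the limiting energy.

## V. Conclusion

In this study, we showed that HSB-QSCI converges to the full-CI energy with circuits whose mean length does not depend on the target accuracy. We also determined the optimal number of shots under a strict limit on the length, up to constant factors in its logarithm. Compared with the earlier Trotter and qDRIFT guarantees, the sufficient length falls from a power of the inverse amplitude to a constant on average, or to a logarithm in the worst case.

Several limitations remain. We assumed noiseless gates and a new circuit for each shot. The bounds are useful only when the ground state is sparse enough for QSCI [24], and $\kappa^2$ can exceed the gate budget of present devices. The hard instances are artificial rather than molecular Hamiltonians. The lower bounds do not cover preprocessing that reads the whole Hamiltonian, such as the tensor-network compression of Ref. [5]. Numerical tests on molecules and tighter constants in Eq. (10) are left for future work.

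## Supporting Information

Subsections A–C together prove Lemma 3. We write $\|\cdot\|_1$ for the sum of the absolute Pauli coefficients of an operator. This norm is submultiplicative.

### A. A gapped ground state with a long tail

On $m$ qubits, let $k$ be the Hamming weight, and put

$$h=\frac{2A\Delta}{m+1},\qquad d_k=\sqrt{(k+1)(m-k)}\quad(-1\le k\le m).$$

Let $U$ be the diagonal operator with entries $h(d_{k-1}+d_k)$, and let

$$H_{\rm lad}=U-h\sum_{i=1}^mX_i.$$

On the normalized symmetric states $|k\rangle$ of weight $k$, this operator acts as

$$h\sum_{k=0}^{m-1}d_k\,(|k\rangle-|k+1\rangle)(\langle k|-\langle k+1|).$$

It annihilates $\sum_k|k\rangle$, whose computational-basis entries are all positive. Its off-diagonal entries are nonpositive. By the Perron–Frobenius theorem, $H_{\rm lad}\ge0$ on the whole space.

Let $|\chi\rangle=\sum_k\chi_k|k\rangle$ be the normalization of $(H_{\rm lad}+\Delta)^{-1}|0\rangle$, and set

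$$g=\frac1{\langle0|(H_{\rm lad}+\Delta)^{-1}|0\rangle}\le\langle0|H_{\rm lad}+\Delta|0\rangle=h\sqrt m+\Delta\le2mh.$$

Then $|\chi\rangle$ is an eigenvector of $H_{\rm lad}-g|0\rangle\langle0|$ with eigenvalue $-\Delta$. A rank-one perturbation of a nonnegative operator has at most one negative eigenvalue. So $|\chi\rangle$ is the ground state, and all $\chi_k$ are positive.

Put $\rho_k=\sum_{j\ge k}\chi_j/\chi_k$. For $k\ge1$, summing the eigenvalue equations over $j\ge k$ gives

$$\frac{\chi_{k-1}}{\chi_k}=1+\frac{\Delta\rho_k}{hd_{k-1}}\ge1+\frac{\rho_k}{A}, \tag{S1}$$

where we used $d_{k-1}\le(m+1)/2$. Hence $\chi_k$ decreases with $k$, and

$$\rho_m=1,\qquad \rho_{k-1}\le1+\frac{\rho_k}{1+\rho_k/A}.$$

The last expression increases with $\rho_k$, and it is at most $1+\sqrt A$ when $\rho_k=1+\sqrt A$. By induction, $\rho_k\le1+\sqrt A$ for all $k$. Normalization then gives

$$1\le\chi_0\sum_k\chi_k\le(1+\sqrt A)\chi_0^2.$$

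By convexity,

$$\sum_{k=0}^{m-1}\frac1{d_k}\le\int_0^{m+1}\frac{dy}{\sqrt{y(m+1-y)}}=\pi.$$

The equality in Eq. (S1) therefore yields $\ln(\chi_0/\chi_m)\le\pi\Delta(1+\sqrt A)/h\le\pi(m+1)/\sqrt A$. Combining the two estimates,

$$\chi_0\chi_m\ge\frac{e^{-\pi(m+1)/\sqrt A}}{1+\sqrt A}. \tag{S2}$$

To bound $\|U\|_1$, let $y_\pm=(\sum_iZ_i\pm1)/(m+1)$, so that $\|y_\pm\|_1=1$. Then

$$U=\frac{h(m+1)}2\Big(\sqrt{1-y_+^2}+\sqrt{1-y_-^2}\Big).$$

The absolute Taylor coefficients of $\sqrt{1-y^2}$ sum to two. Hence $\|U\|_1\le2h(m+1)\le4mh$.

### B. Hiding the tail in the signs

Set $B=\lfloor\kappa/(24A)\rfloor\ge\kappa/(48A)$. Let $D\ge2N^2$ be a positive multiple of $2B$.

Add a marker qubit $i'$ for each of the $m$ main qubits $i$. Also add a spectator register large enough to carry $D$ distinct nonidentity $Z$-strings $Z^{(1)},\dots,Z^{(D)}$. Let $\Pi_{\rm all}$ project all qubits onto zero, and let $\Pi_{\rm sp}$ project only the spectators onto zero.

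Draw $z\in\{\pm1\}^m$ uniformly. For each $i$ and each $c\in\{1,2\}$, independently draw a block of signs $\sigma_{ic1},\dots,\sigma_{icD}$, uniformly subject to $\sum_j\sigma_{icj}=z_iD/B$. Define

$$\begin{aligned}H={}&U-g\Pi_{\rm all}+2mhB\,(1-\Pi_{\rm sp})-\frac h2\sum_i(X_i+X_iX_{i'})\\&-\frac{hB}{2D}\sum_{i,j}\big(\sigma_{i1j}X_i-\sigma_{i2j}X_iX_{i'}\big)Z^{(j)},\end{aligned} \tag{S3}$$

and take $|\Phi_0\rangle=|0\cdots0\rangle$.

The strings in the second line are distinct from each other and from those in the first line. Thus only the signs of the coefficients are random. Both projectors have Pauli 1-norm one, so

$$\lambda\le4mh+2mh+4mhB+mh+mhB\le12mhB\le24AB\Delta\le\kappa\Delta.$$

The spectator bit string is conserved. When it is zero, the off-diagonal terms sum to

$$-\frac h2\sum_i\big[(1+z_i)X_i+(1-z_i)X_iX_{i'}\big].$$

Let $\mathcal C_z$ be the product of CNOT gates from $i$ to $i'$ over all $i$ with $z_i=-1$. In this sector,

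$$H+g\Pi_{\rm all}=\mathcal C_z(H_{\rm lad}\otimes1)\mathcal C_z\ge0.$$

In any other spectator sector, the second line of Eq. (S3) changes by at most $2mhB$ in norm. The penalty term compensates for this change. Hence $H+g\Pi_{\rm all}\ge0$ on the whole space, and $H$ has at most one negative eigenvalue.

Since $\mathcal C_z$ fixes $|0\cdots0\rangle$, that eigenvalue is $-\Delta$, with eigenvector

$$|\Psi_0\rangle=\mathcal C_z|\chi\rangle|0\rangle|0\rangle.$$

Let $x^*=x_z$ be the determinant with all main qubits equal to one, marker bits $(1-z_i)/2$, and zero spectators. Then $c_0=\chi_0$ and $\psi_{x^*}=\chi_m$, so Eq. (S2) proves part (i).

Every term of $H$ flips at most one main qubit, which proves part (iii).

### C. The probability of finding the hidden determinant

A transcript of one shot lists the positions looked up, their signs, and the output. We may assume that no position is repeated, and we may reveal the nonrandom signs for free.

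Consider three distributions of transcripts:

- $\mathbb P_z$ is the true distribution for a given $z$.
- $\mathbb Q_z$ arises when the signs are independent, with means $\mathbb E\,\sigma_{icj}=z_i/B$.
- $\mathbb P_0$ arises when the signs are independent and unbiased.

The sampler's own choices contribute the same factor to all three.

Under $\mathbb P_z$, signs are drawn from each block without replacement. Compared with $\mathbb Q_z$, each look-up increases the probability of a transcript by a factor of at most $(1-N/D)^{-1}$. Therefore

$$\mathbb P_z\le(1-N/D)^{-N}\,\mathbb Q_z\le2\,\mathbb Q_z.$$

The likelihood ratio of $\mathbb Q_z$ to $\mathbb P_0$ is $\mathcal L_z=\prod(1+z_i\sigma_{icj}/B)$, where the product runs over the look-ups. Under $\mathbb P_0$, each new factor has conditional mean square $1+B^{-2}$. Hence $\mathbb E_0\mathcal L_z^2\le e^{N/B^2}$. The Cauchy–Schwarz inequality gives

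$$\mathbb P_z(\text{output}=x_z)\le2e^{N/(2B^2)}\sqrt{\mathbb P_0(\text{output}=x_z)}.$$

The $2^m$ determinants $x_z$ are distinct, so their probabilities under $\mathbb P_0$ sum to at most one. Averaging over $z$ and applying Cauchy–Schwarz again,

$$2^{-m}\sum_z\mathbb P_z(\text{output}=x_z)\le2e^{N/(2B^2)}\,2^{-m/2}.$$

The hypothesis of part (ii) implies $N\le mB^2/3$. Since $\frac12\ln2>\frac13$, the right-hand side is at most $2e^{-m/6}$. This proves part (ii) and completes the proof of Lemma 3. ∎
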